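\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Unit roots and uniform higher order accuracy of the grid bootstrap}
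\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a first order autoregression whose root may lie anywhere in $[-1,1]$. We prove that the one-sided confidence limits of Hansen's residual grid bootstrap have coverage error $O(n^{-3/2})$, uniformly in the root, and that this order is exact even for Gaussian errors. Earlier refinements were confined to stationary roots or to particular sequences of roots near one, while the uniform theory was of first order. We also give an Edgeworth expansion of the $t$-statistic with a uniform remainder $O(n^{-1})$. It has a single, explicit correction term, which describes how the error of Gaussian critical values falls from $n^{-1/2}$ to $n^{-1}$ as the root approaches the unit circle. The errors are assumed to have all moments and a law that dominates a multiple of Lebesgue measure on some interval. Intercepts, polynomial trends and seasonal dummies are allowed.
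\end{abstract}

\maketitle

\section{Introduction}

Let $y_0,\ldots,y_n$ be observations from the autoregression
\begin{align}\label{model}
y_t=\mu_t+x_t,\qquad x_t=\rho x_{t-1}+\sigma\eps_t,\qquad x_0=0,\quad |\rho|\le 1,
\end{align}
with deterministic $\mu_t$ and i.i.d.\ errors $\eps_t$. A basic task in time series analysis is to set confidence limits for $\rho$. The limit law of the least squares $t$-statistic $T(\rho)$ is normal for fixed $|\rho|<1$ and non-normal at and near $|\rho|=1$, and the ordinary bootstrap fails at the unit root \cite{basawa}. One therefore inverts tests whose critical values $c_\alpha(\rho)$ depend on the root. As the root is unknown, the accuracy of the resulting limits is measured by the best $r_n$ in
\begin{align}\label{intro:rate}
\sup_{|\rho|\le1}\big|\P\big(T(\rho)\le c_\alpha(\rho)\big)-\alpha\big|\le r_n.
\end{align}

Stock \cite{stock} takes $c_\alpha(\rho)$ from the local-to-unity limit, and Andrews \cite{andrews} inverts exact quantiles under Gaussian errors. Hansen's grid bootstrap \cite{hansen} resamples the residuals at each candidate root. Mikusheva \cite{mik07} proved that all three methods are uniformly valid to first order.

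Higher order accuracy is the reason for preferring the bootstrap, but it has only been established one regime at a time. Bose \cite{bose} obtained accuracy $o(n^{-1/2})$ for fixed stationary models; see \cite{field} for relative errors. Park treated the unit root \cite{park03} and weakly integrated sequences \cite{park06}. The result closest to ours is due to Mikusheva \cite{mik15}, who proved a second order refinement for the grid bootstrap in the AR(1) model along local-to-unity sequences. The gap persists in recent work on related procedures: the bootstrap of Velez \cite{velez} is shown to be consistent on $[-1,1]$, but its refinement is proved on compact subsets of $(-1,1)$. To our knowledge, it has remained open whether the grid bootstrap gives any refinement in the uniform sense \eqref{intro:rate}.

We answer this question and determine the exact rate. Our findings are as follows.
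\begin{itemize}
\item[(a)] The grid bootstrap satisfies \eqref{intro:rate} with $r_n=Cn^{-3/2}$, and in general with no smaller order. This is a full power of $n$ better than Gaussian critical values.
\item[(b)] Up to a uniform error $O(n^{-1})$, the error law enters the distribution of $T(\rho)$ only through the number $(\E\eps_1^3)^2w(\rho)n^{-1/2}$, where
\begin{align}\label{def:w}
w(\rho)=\frac{(1-\rho^2)^{3/2}}{1-\rho^3},\qquad w(1)=0.
\end{align}
\end{itemize}
The rate in (a) is also better than the order $n^{-1}$ that is usual for one-sided bootstrap-$t$ limits. Hall \cite{hall89} found the same gain for slopes in regressions with a fixed design. Davidson and MacKinnon \cite{dm} traced such gains to asymptotic independence between the statistic and the bootstrap model. In our case the gain survives the passage to a non-normal limit.

Our proof does not expand around a limit law. We compare two error distributions at fixed $n$ and $\rho$, and we obtain the necessary smoothness from a lower bound on the gradient of the statistic that holds for all roots at once. The discreteness of the residual distribution is handled by an extrapolation argument, which may be useful for other bootstrap problems.

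Section \ref{sec:main} states the theorems and Section \ref{sec:ex} gives examples. All proofs are in Section \ref{sec:proofs}. The standard inequalities that they use are recalled in Appendix \ref{app}.

\section{Main results}\label{sec:main}

{\bf Notation:} We write $\|X\|_r=(\E|X|^r)^{1/r}$, and $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix or tensor. The standard normal law, its density and its $\alpha$-quantile are $\Phi$, $\phi$ and $z_\alpha$. We put $\psi(x)=(1-x^2)\phi(x)/6$ and $\ip{\tau}=1+|\tau|$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $n$ or $\rho$.

\medskip
Let $\cZ\subset\R^n$ be the span of the deterministic regressors, $k\ge0$ its dimension, $P$ the orthogonal projection onto $\cZ$, and $M=\Id-P$. Regress $y_t$ on $y_{t-1}$ and $\cZ$, for $1\le t\le n$. Then $T=T(\rho)$ is the usual $t$-statistic for the hypothesis that the coefficient of $y_{t-1}$ equals $\rho$, with $n-k-1$ degrees of freedom in the variance estimate. We set $T=0$ when it is undefined.

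\begin{ass}\label{ass}
Model \eqref{model} holds with $\sigma>0$, the vectors $(\mu_t)_{t=1}^n$ and $(\mu_{t-1})_{t=1}^n$ lie in $\cZ$, and the $\eps_t$ are i.i.d.\ with law $F$. Moreover:
\begin{enumerate}
\item[{\bf (A1)}] $\E\eps_1=0$, $\E\eps_1^2=1$, and $\E|\eps_1|^r\le C_r<\infty$ for all $r\ge1$;
\item[{\bf (A2)}] $F$ dominates $c_0$ times Lebesgue measure on $I_0$, for some $c_0>0$ and some compact interval $I_0$ of positive length;
\item[{\bf (A3)}] $\max_tP_{tt}\le C_0/n$.
\end{enumerate}
\end{ass}

Condition (A2) holds if $F$ has a density that is continuous and positive at one point, and it permits atoms and singular parts. Condition (A3) implies $k\le C_0$. The constants in our results depend only on $(C_r)$, $c_0$, $I_0$, $C_0$ and, where it appears, the level $\alpha\in(0,1)$.

At the true root, the law of $T$ does not depend on $\mu_t$ or $\sigma$. We denote its distribution function by $J_n(x;\rho,F)$, and we put $\kappa=\E\eps_1^3$.

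\subsection{A uniform expansion}

\begin{thm}\label{thm:edge}
Under Assumption \ref{ass},
\begin{align*}
\sup_{|\rho|\le1}\,\sup_{x\in\R}\Big|J_n(x;\rho,F)-J_n(x;\rho,\Phi)-\frac{\kappa^2w(\rho)}{6\sqrt n}(1-x^2)\phi(x)\Big|\le\frac Cn.
\end{align*}
\end{thm}

The correction term has a Gaussian shape, although $T$ need not be close to normal. This is possible because the size of the correction, multiplied by the distance of $T$ from normality, is always $O(n^{-1})$.

\begin{cor}\label{cor:gauss}
Under Assumption \ref{ass}, the $\alpha$-quantile $q^\Phi_\alpha(\rho)$ of $J_n(\cdot\,;\rho,\Phi)$ satisfies, uniformly in $|\rho|\le1$,
\begin{align*}
\P\big(T\le q^\Phi_\alpha(\rho)\big)=\alpha+\kappa^2w(\rho)\psi(z_\alpha)n^{-1/2}+O(n^{-1}).
\end{align*}
\end{cor}

Thus the uniform error of exact Gaussian critical values has order $n^{-1/2}$ whenever $\kappa\ne0$ and $|z_\alpha|\neq1$.

\subsection{The grid bootstrap}

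Let $\hat F$ be the empirical law of the centred least squares residuals. We rescale it to variance one, which does not affect $J_n$, and we define it arbitrarily in degenerate cases. The grid bootstrap critical value is
\begin{align*}
\hat q_\alpha(\rho)=\inf\{x:J_n(x;\rho,\hat F)\ge\alpha\}.
\end{align*}

\begin{thm}\label{thm:boot}
Under Assumption \ref{ass},
\begin{align}\label{boot:upper}
\sup_{|\rho|\le1}\big|\P\big(T\le\hat q_\alpha(\rho)\big)-\alpha\big|\le Cn^{-3/2}.
\end{align}
If $F=\Phi$, then uniformly in $|\rho|\le1$,
\begin{align}\label{boot:sharp}
\P\big(T\le\hat q_\alpha(\rho)\big)=\alpha-w(\rho)(1-z_\alpha^2)\phi(z_\alpha)\,n^{-3/2}+O(n^{-7/4}).
\end{align}
Both statements also hold for the event $\{T<\hat q_\alpha(\rho)\}$.
\end{thm}

By \eqref{boot:sharp}, the exponent $3/2$ cannot be increased. Subtracting two one-sided statements gives the following.

\begin{cor}
Under Assumption \ref{ass}, for $0<\alpha_1<\alpha_2<1$, the set
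$\{\rho\in[-1,1]:\hat q_{\alpha_1}(\rho)\le T(\rho)\le\hat q_{\alpha_2}(\rho)\}$
covers the true root with probability $\alpha_2-\alpha_1+O(n^{-3/2})$, uniformly in $|\rho|\le1$.
\end{cor}

\begin{rem}
The same proof covers residuals computed with the hypothesised root imposed; one omits the term $N_2$ in \eqref{resid} below. We have not tried to minimise the number of moments. Autoregressions of higher order and other initial conditions are not treated here.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Trends and seasonal dummies}
Let $\cZ$ consist of the sums of a polynomial of fixed degree and a sequence of fixed period. This family is stable under lags. On each residue class its elements are polynomials in $t/n$, so $\max_tz_t^2\lesssim|z|^2/n$ for $z\in\cZ$. Since $P_{tt}=\sup_{z\in\cZ}z_t^2/|z|^2$, condition (A3) holds.

\subsection{Roots near one}
As $\rho\uparrow1$ we have $w(\rho)\sim\frac{2\sqrt2}{3}(1-\rho)^{1/2}$. Let $\rho=1-cn^{-\gamma}$ with $c>0$, and let $\kappa\ne0$ and $|z_\alpha|\ne1$. For $0<\gamma<1$, Corollary \ref{cor:gauss} shows that Gaussian critical values have an error of exact order $n^{-(1+\gamma)/2}$. For $\gamma\ge1$ their error is $O(n^{-1})$. In particular, the exact Gaussian quantiles of the Dickey--Fuller $t$-statistic are accurate to order $n^{-1}$ for skewed errors. The error of the grid bootstrap is $O(n^{-3/2})$ in all these cases.

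\subsection{Lattice errors}
Let $\rho=0$ and $\cZ=\{0\}$, let $n$ be odd, and let $\eps_t=\pm1$ with equal probabilities. Then $T=0$ whenever $\sum_{t=2}^n\eps_{t-1}\eps_t=0$, an event with probability of order $n^{-1/2}$. Hence Theorem \ref{thm:edge} is false if (A2) is dropped.

\section{Proofs}\label{sec:proofs}

Two techniques have been used for this problem. For stationary roots one has expansions for weakly dependent sums \cite{bose,gh}, whose constants deteriorate as $|\rho|\to1$. Near the unit root one has embeddings into Brownian motion \cite{mik15,park03}. We instead regard $T$ as a function of three quadratic forms in the errors, and we show that
\begin{itemize}
\item[(A)] its characteristic function decays rapidly, uniformly in $\rho$, even with a smooth weight inserted;
\item[(B)] this characteristic function can be expanded in the moments of $F$;
\item[(C)] under $\hat F$ it is negligible at all frequencies from $n^{1/100}$ to $n^2$.
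\end{itemize}
For (A) we integrate by parts in the absolutely continuous component of $F$, as in Bally and Caramellino \cite{bc}. For (B) we use Lindeberg's replacement method for nonlinear statistics, as in \cite{chatterjee,gotze}. At the end we freeze the threshold and move its estimation error into the statistic, where only its conditional mean matters. This device is used for bootstrap quantiles in \cite{hall92}, and a version of it is used for long-run variance estimators in \cite{jirak}.

We may assume that $\sigma=1$ and that $n$ is large. We write $X=O_*(a_n)$ if $\|X\|_r\lesssim a_n$ for every fixed $r$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$. Throughout, $K$ denotes an arbitrarily large fixed number.

A random vector $\xi\in\R^n$ is \emph{admissible} if its coordinates are independent, $\xi_t=O_*(1)$ uniformly in $t$, and
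\begin{align*}
|\E\xi_t|+|\E\xi_t^2-1|\lesssim n^{-1/2}
\end{align*}
for all but a bounded number of \emph{exceptional} indices. Let $\nu$ be the uniform law on the middle half $I$ of $I_0$. For $n^{-3/4}\le p\le1$, an admissible vector is \emph{$p$-smooth} if the law of each non-exceptional coordinate dominates $p\nu$. Samples from $F$, from $\Phi$ or from their mixtures are $p$-smooth with a constant $p$.

Let $\cS(\xi)$ be the class of families of smooth functions $W$ on $\R^n$, scalar or vector valued, such that $|\nabla^jW(\xi)|=O_*(1)$ for every $j\ge0$. We write $W\in\cS$ if this holds for every admissible $\xi$. Membership is always meant uniformly in $n$, $\rho$ and any further indices. By H\"older's inequality these classes are closed under products, inner products and gradients. If $W_t\in\cS(\xi)$ for $t\le n$, then $n^{-1}\sum_tW_t$ and the vector $(n^{-1/2}W_t)_t$ are in $\cS(\xi)$. If $0<W\in\cS(\xi)$ and $1/W=O_*(1)$, then every real power of $W$ is in $\cS(\xi)$.

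Let $L_{tu}=\rho^{t-1-u}$ for $u<t$ and $L_{tu}=0$ otherwise, so that $L\eps=(x_{t-1})_{t=1}^n$. Put
\begin{align*}
h=\frac1{1-|\rho|+1/n},\quad\delta=\sqrt{\frac hn},\quad v=|L|^2,\quad B=\frac{L+L^\top}{\sqrt v},\quad\omega=v^{-3/2}\sum_{t,u}L_{tu}^3.
\end{align*}
Then $n^{-1/2}\lesssim\delta\le1$ and $v\asymp nh$. The rows and columns of $L$ have $\ell^1$-norm $O(h)$ and Euclidean norm $O(\sqrt h)$, and $\|L\|_{\rm op}\lesssim h$. Consequently
\begin{align}\label{Bsums}
\sum_{t,u}|B_{tu}|\lesssim n,\qquad\sum_{t,u}|B_{tu}|^l\lesssim n^{1-l/2}\ \ (l\ge2),\qquad|B|^2=2.
\end{align}
We also have
\begin{align}\label{omega}
|\omega|\le v^{-1/2}\asymp(n\delta)^{-1},\qquad\omega=w(\rho)n^{-1/2}+O(n^{-1}).
\end{align}
For the second claim, note that $w(\rho)\lesssim h^{-1/2}$. If $n(1-|\rho|)$ is bounded, both $\omega$ and $w(\rho)n^{-1/2}$ are $O(n^{-1})$. Otherwise, the identity
\[
\sum_{t,u}L_{tu}^j=\frac n{1-\rho^j}-\frac{1-\rho^{jn}}{(1-\rho^j)^2},\qquad j=2,3,
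\]
gives $\omega=w(\rho)n^{-1/2}(1+O(h/n))$.

Define the quadratic forms
\begin{align*}
q_1=a=\frac{\ip{ML\xi,\xi}}{\sqrt v},\qquad q_2=b=\frac{|ML\xi|^2}v,\qquad q_3=d=\frac{|M\xi|^2}n,
\end{align*}
and let $A_1,A_2,A_3$ be their Hessians. With error vector $\xi$, least squares algebra gives
\begin{align}\label{TR}
T=R_0\Big(\frac{n-k-1}{n-R_0^2}\Big)^{1/2},\qquad R_0=\frac a{\sqrt{bd}},
\end{align}
where we set $R_0=0$ whenever $T$ was set to zero. So $T$ is a strictly increasing function of $R_0$. We work with the regularised statistic
\begin{align*}
R=a(\tilde b\tilde d)^{-1/2},\qquad\tilde b=b+n^{-3},\quad\tilde d=d+n^{-3},
\end{align*}
and with $g=e^{\ic\tau R}$. Both are even functions of $\xi$.

\subsection{Non-degeneracy}

Call an $n\times n$ matrix \emph{flat} if all its rows and columns have Euclidean norm $O(n^{-1/2})$.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] If $|c|\lesssim1$ and $N$ is flat, then $\ip{c,\xi}$, $N\xi$ and $\ip{\xi,N\xi}-\tr N$ belong to $\cS$.
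\item[(ii)] The entries of $A_1-B$, $A_2$ and $A_3$ are $O(n^{-1})$, and $\tr A_1=O(\delta)$.
\item[(iii)] The functions $a$ and $\ell^i_t=\sqrt n\,\partial_tq_i$ belong to $\cS$. Moreover $b-1\in\delta\cS$, $|\nabla a|^2-2\in\delta\cS$ and $d-1\in n^{-1/2}\cS$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For admissible $\xi$ we have $|\E\xi|\lesssim1$ and $\sum_t|N_{tt}||\operatorname{Var}\xi_t-1|\lesssim1$. Also $|N|\lesssim1$. It remains to bound linear and centred quadratic forms in $\xi-\E\xi$, which Lemmas \ref{lem:mz} and \ref{lem:dec} do.

(ii) By (A3), $|P_{tu}|\le C_0/n$, so $PL$ has entries $O(h/n)$. Therefore $A_1-B=-(PL+L^\top P)/\sqrt v$ has entries $O(\delta/n)$, and $B$ has zero diagonal. The claims for $A_2=2L^\top ML/v$ and $A_3=2M/n$ follow from the Cauchy--Schwarz inequality.

(iii) The matrix $A_1$ is flat and $\|A_1\|_{\rm op}\lesssim\delta$, so $A_1^2/\delta$ is flat. The columns of $A_2$ have norm $O(h^{3/2}/v)$, so $A_2/\delta$ is flat. So is $\sqrt nA_3$. Finally, $\tr A_1^2=2+O(\delta)$, $\frac12\tr A_2=1-|PL|^2/v=1+O(\delta^2)$ and $\frac12\tr A_3=1-k/n$. Now apply (i).
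\end{proof}

The next lemma is the source of the uniformity in $\rho$.

\begin{lem}\label{lem:nondeg}
For admissible $\xi$, the variables $1/\tilde b$, $1/\tilde d$ and $(|\nabla R|^2+n^{-1})^{-1}$ are $O_*(1)$, and $|R-R_0|\le n^{-2}$ w.o.p. Moreover $(\tilde b\tilde d)^{-1/2}-1\in\delta\cS$ and $R-a\in\delta\cS$.
\end{lem}

\begin{proof}
We use the following observation twice. For $X\ge0$ and a constant $c\ge1$,
\begin{align}\label{boost}
X=c+O_*(\delta),\quad(X+n^{-1})^{-1}=O_*(\delta^{-4})\quad\Longrightarrow\quad(X+n^{-1})^{-1}=O_*(1).
\end{align}
This follows from $\P(X<1/2)\lesssim\delta^K$ and the Cauchy--Schwarz inequality.

{\bf Test vectors.} Let $\boldsymbol\rho=(\rho^{n-t})_{t=1}^n$ and $\cV=\cZ+L^\top\cZ+\R\boldsymbol\rho$. For a vector $f$ that vanishes near both ends, put $(S_\pm f)_t=f_{t\pm1}-\rho f_t$. Telescoping gives $LS_+f=f$ and $L^\top S_-f=f$.

Fix an integer $l$. For each $j\le l$, fix a space of dimension $3k+2$ of smooth functions $\gamma$ with compact support in $((j-1)/l,j/l)$. Consider the vectors $f_t=(\pm1)^t\gamma(t/n)$, where the sign is that of $\rho$. The conditions $S_-f\perp\cZ$ and $S_+S_-f\perp\cV$ amount to at most $3k+1$ linear constraints, so they have a solution $f^j$ with $|f^j|=1$. Since norms on a fixed finite dimensional space are equivalent,
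\begin{align*}
\max_t|f^j_t|\lesssim n^{-1/2},\qquad|S_-f^j|\lesssim h^{-1},\qquad|S_+S_-f^j|\lesssim h^{-2}.
\end{align*}
Put $\mm=\max_{j\le l}|\ip{\xi,f^j}|$. The supports are disjoint, so independence and the Berry--Esseen theorem give
\begin{align}\label{smallball}
\P(\mm\le y)\lesssim(y+n^{-1/2})^l,\qquad y\ge0.
\end{align}
In particular, $(\mm^2+n^{-1})^{-1}$ is bounded in $L^r$ if $l>2r$.

{\bf The denominator.} We have $\ip{\xi,f^j}=\ip{ML\xi,S_-f^j}$, and hence $b\gtrsim\delta^2\mm^2$. As $l$ is arbitrary, $(b+n^{-1})^{-1}=O_*(\delta^{-2})$, and \eqref{boost} improves this to $O_*(1)$. Thus $b\ge n^{-1}$ w.o.p., and $1/\tilde b=O_*(1)$. Also $d\ge1/2$ w.o.p., so $1/\tilde d=O_*(1)$. All claims except the one on $\nabla R$ now follow from Lemma \ref{lem:basic}. In addition,
\begin{align}\label{grad2}
|\nabla R|^2=2+O_*(\delta).
\end{align}

{\bf The gradient.} Put $\theta=a/(\tilde b\sqrt v)$ and
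\begin{align*}
G=\sqrt v\Big(\nabla a-\frac a{2\tilde b}\nabla b\Big)=(ML+L^\top M-\theta L^\top ML)\xi.
\end{align*}
We have $G/\sqrt v=(\tilde b\tilde d)^{1/2}\nabla R+a\nabla d/(2\tilde d)$, with $|\nabla d|=O_*(n^{-1/2})$ and $\sqrt v\lesssim n$. Therefore
\begin{align}\label{Gbound}
|G|+|\xi|\le O_*(n)\big(|\nabla R|+n^{-1/2}\big).
\end{align}
The recursion \eqref{model} shows that $|\rho L\xi+\xi|^2=|L\xi|^2+\ip{\boldsymbol\rho,\xi}^2$ for all $\xi$. Equivalently,
\[
\rho(L+L^\top)=(1-\rho^2)L^\top L-\Id+\boldsymbol\rho\boldsymbol\rho^\top.
\]
With $\beta=1-\rho^2-\rho\theta$, it follows that
\begin{align}\label{Gid}
\rho G-\beta L^\top L\xi+\xi\in\cV.
\end{align}
Pairing \eqref{Gid} with $S_+S_-f^j$ yields
\begin{align}\label{beta}
|\beta|\,\mm\lesssim h^{-2}(|G|+|\xi|).
\end{align}
Let $\Pi$ be the projection onto $\cV$ and $Q=\Id-\Pi$. Pairing \eqref{Gid} with $Q\xi$ gives $\rho\ip{G,Q\xi}=\beta\ip{L\xi,LQ\xi}-|Q\xi|^2$. On the other hand, the definition of $G$ gives $\ip{G,\xi}=\theta v(b+2n^{-3})$. Because $|\rho|\le1$, we have $\rho\theta\ge-|\beta|$. Subtracting, we obtain
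\begin{align*}
|Q\xi|^2\le|G||\Pi\xi|+|\beta|\big(v(b+2n^{-3})+|L\xi||LQ\xi|\big).
\end{align*}
Here $|\Pi\xi|=O_*(1)$, the last bracket is $O_*(v)$, and $|Q\xi|^2\ge n/2$ w.o.p. Since $v/h^2\asymp\delta^{-2}$, the bounds \eqref{Gbound} and \eqref{beta} show that w.o.p.
\begin{align*}
1\le O_*(\delta^{-2})\,(1+\mm^{-1})\big(|\nabla R|+n^{-1/2}\big).
\end{align*}
Where this fails, or where $\mm<n^{-1/2}$, we use $(|\nabla R|^2+n^{-1})^{-1}\le n$. By \eqref{smallball} with $l>4r$, the $L^r$-norm of this variable is $O(\delta^{-4})$. Now \eqref{boost} and \eqref{grad2} finish the proof.
\end{proof}

Let $R_i$ denote the partial derivatives of $R$ as a function of $(q_1,q_2,q_3)$. By Lemma \ref{lem:nondeg}, these and all higher derivatives of this kind are in $\cS$. Hence so are $\sqrt n\,\partial_tR=\sum_iR_i\ell^i_t$ and $n\,\partial_t^2R$.

\subsection{Decay of weighted characteristic functions}

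\begin{prop}\label{prop:decay}
Let $\xi$ be $p$-smooth and let $W,Y\in\cS(\xi)$ be real valued. Then
\begin{align*}
\big|\E We^{\ic\tau(R+Y/n)}\big|\lesssim(1+\sqrt p\,|\tau|)^{-K},\qquad|\tau|\le n^2.
\end{align*}
\end{prop}

\begin{proof}
Introduce marks $\chi_t\in\{0,1\}$ such that the pairs $(\chi_t,\xi_t)$ are independent. For non-exceptional $t$ we require that $\P(\chi_t=1)=p$ and that $\xi_t$ has law $\nu$ given $\chi_t=1$. For exceptional $t$ we set $\chi_t=0$. In this proof, elements of $\cS(\xi)$ may depend on the marks. Derivatives are taken in $\xi$ only.

{\bf Sparse sums.} Suppose that $X_t(\xi)=O_*(1)$ for all admissible vectors. Then
\begin{align}\label{sparse1}
\sum_t\chi_t|X_t|=O_*(np).
\end{align}
Indeed, $\xi$ remains admissible given $\chi_{t_1}=\dots=\chi_{t_r}=1$. Expanding the $r$-th moment, we see that it is $\lesssim\E(\sum_t\chi_t)^r\lesssim(np)^r$.

Next, let $\eta_t$ be centred functions of $(\chi_t,\xi_t)$ with $|\eta_t|\lesssim\chi_t+p$. Then
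\begin{align}\label{sparse2}
\sum_t\eta_t\ell^i_t=O_*(\sqrt{np}),\qquad\sum_t\eta_t\ell^i_t\ell^j_t=O_*(\sqrt{np}).
\end{align}
The coefficient of $\xi_t$ in $\ell^i_t$ is $O(n^{-1/2})$. By \eqref{sparse1}, the terms involving it contribute $O_*(\sqrt n\,p)$. The remaining terms are multiples of $\eta_t\xi_u$, $\eta_t\xi_u^2$ or $\eta_t\xi_u\xi_{u'}$ with distinct indices. For each type, Lemma \ref{lem:dec} reduces the sum to $\sum_t\eta_t'X_t$, where $X_t=O_*(1)$ and the copy $(\eta'_t)$ is independent of $(X_t)$. By Rosenthal's inequality its $r$-th moment is $\lesssim(np)^{r/2}+np$. This proves \eqref{sparse2}.

{\bf A vector field.} Fix a smooth $\zeta\ge0$ supported in the interior of $I$, with $\int\zeta\,d\nu=1$. Put
\begin{align*}
V_t=p^{-1/2}\chi_t\zeta(\xi_t)\partial_tR,\qquad\Gamma=\frac{\ip{V,\nabla R}}{\sqrt p}=\frac1{np}\sum_t\chi_t\zeta(\xi_t)(\sqrt n\,\partial_tR)^2.
\end{align*}
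By \eqref{sparse1}, $V$ and $\Gamma$ belong to $\cS(\xi)$. We claim that the same is true of
\begin{align*}
\dv V=\frac{\sqrt p}{np}\sum_t\chi_t\zeta(\xi_t)\,n\partial_t^2R+\sum_iR_i\,\frac1{\sqrt{np}}\sum_t\chi_t\zeta'(\xi_t)\ell^i_t.
\end{align*}
The first sum is covered by \eqref{sparse1}. The factor multiplying $R_i$ is $O_*(1)$ by \eqref{sparse2}, and its gradient is
\begin{align*}
(np)^{-1/2}\big(\chi_t\zeta''(\xi_t)\ell^i_t\big)_t+(np)^{-1/2}\sum_t\chi_t\zeta'(\xi_t)\nabla\ell^i_t.
\end{align*}
The first vector is in $\cS(\xi)$ by \eqref{sparse1}. The second is $O_*(1)$ by Lemma \ref{lem:mz}, because the vectors $\nabla\ell^i_t$ are deterministic and bounded. Each of its derivatives is an orthogonal sum with squared norm $\lesssim(np)^{-1}\sum_t\chi_t$. The claim follows.

Apply \eqref{sparse2} with $\eta_t=\chi_t\zeta(\xi_t)-\E\chi_t$. The exceptional indices contribute $O_*(n^{-1})$ to $|\nabla R|^2$, and $np\ge n^{1/4}$. Hence $\Gamma=|\nabla R|^2+O_*(n^{-1/8})$. Thus $\Gamma_*=\Gamma+n^{-1/10}$ exceeds $|\nabla R|^2+n^{-1}$ w.o.p., and it is always at least $n^{-1/10}$. Lemma \ref{lem:nondeg} now gives $1/\Gamma_*\in\cS(\xi)$.

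{\bf Integration by parts.} Let $\Psi=R+Y/n$. Then $\Gamma_*=p^{-1/2}\ip{V,\nabla\Psi}+n^{-1/10}W_0$ with $W_0\in\cS(\xi)$. Given the marks, each coordinate with $\chi_t=1$ is uniform on $I$, so $\E\dv(VX)=0$ for $X=We^{\ic\tau\Psi}/\Gamma_*$. Consequently
\begin{align*}
\E We^{\ic\tau\Psi}=\frac{\ic}{\tau\sqrt p}\,\E\Big[\dv\Big(\frac{VW}{\Gamma_*}\Big)e^{\ic\tau\Psi}\Big]+n^{-1/10}\,\E\Big[\frac{WW_0}{\Gamma_*}e^{\ic\tau\Psi}\Big].
\end{align*}
Both new weights lie in $\cS(\xi)$, so the identity can be iterated. If $\sqrt p\,|\tau|\ge1$ and $|\tau|\le n^2$, every step gains a factor $(\sqrt p\,|\tau|)^{-1/20}$. If $\sqrt p\,|\tau|<1$, the assertion is trivial.
\end{proof}

\subsection{Expansion in the moments}

In the next two results, $F$ and $F'$ are any two laws satisfying (A1). Write $m_j$ for the moments of $F$ and $\Delta_j$ for the $j$-th moment of $F'-F$, and put $\Delta=\max_{3\le j\le5}|\Delta_j|$. Let $\E_F$ denote expectation for i.i.d.\ coordinates with law $F$, and let $\E_s$ refer to the law $F+s(F'-F)$, $0\le s\le1$.

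The symbol $\bar\E^t$ denotes such an integral in which the $t$-th coordinate is instead integrated against some signed measure with bounded absolute moments of all orders. Adding a unit mass at zero to its positive and negative parts shows that $\bar\E^t$ is a bounded linear combination of two admissible expectations, with $t$ exceptional.

\begin{lem}\label{lem:replace}
Let $f$ be smooth with derivatives of polynomial growth, and let $3\le l\le6$. Then
\begin{align*}
\frac d{ds}\E_sf=\sum_t\Big(\sum_{3\le j<l}c_j\,\E_s\partial_t^jf+\bar\E^t\partial_t^lf\Big),
\end{align*}
where $c_3=\Delta_3/6$, $c_4=\Delta_4/24$ and $c_5=\Delta_5/120-\Delta_3/12$.
\end{lem}

\begin{proof}
The derivative is the sum over $t$ of the integrals in which the $t$-th coordinate carries the measure $F'-F$. Taylor's formula at $\xi_t=0$, with integral remainder of order $l$, produces the coefficients $\Delta_j/j!$. These vanish for $j\le2$. A second application of Taylor's formula expresses each derivative at $\xi_t=0$ through averages in $\xi_t$, using $\E_s\xi_t=0$ and $\E_s\xi_t^2=1$. This gives the stated $c_j$.
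\end{proof}

From now on $|\tau|\le n^2$. Let $\cD$ be the class of functions $\sum_{l=1}^9(\ic\tau)^lW_l\,g$ with $W_l\in\cS$. Their integrals under $\E_s$ or $\bar\E^t$ are $O(\ee)$, where
\begin{align*}
\ee=\begin{cases}|\tau|\ip{\tau}^{-K}&\text{if both $F$ and $F'$ satisfy (A2),}\\|\tau|\ip{\tau}^{8}&\text{otherwise.}\end{cases}
\end{align*}
The first case is Proposition \ref{prop:decay}.

By the chain rule, a derivative of $g$ is a sum over the partitions of the differentiations into singletons and pairs. A singleton gives a factor $n^{-1/2}\ell^i_t$. A pair gives an entry of some $A_i$, which is $O(n^{-1})$ except for the summand $B_{tu}$ in $A_1$. Hence, for $i,j\ge1$ with $i+j\le9$,
\begin{align}\label{chain}
\partial_t^jg\in n^{-j/2}\cD,\qquad\partial_t^i\partial_u^jg\in\sum_{l=0}^{\min(i,j)}B_{tu}^l\,n^{l-(i+j)/2}\,\cD.
\end{align}
Together with \eqref{Bsums} this gives
\begin{align}\label{double}
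\sum_{t,u}\big|\bar\E^u\partial_t^i\partial_u^jg\big|\lesssim\begin{cases}n^{1-\max(i,j)/2}\,\ee&\text{if }i,j\ge3,\\\ee&\text{if }(i,j)=(1,3),\end{cases}
\end{align}
and likewise with $\E_s$ in place of $\bar\E^u$. Put $D_j=\sum_t\partial_t^j$.

\begin{prop}\label{prop:expand}
For $|\tau|\le n^2$,
\begin{align*}
\E_{F'}g-\E_Fg&=\frac{\Delta_3}6\E_FD_3g+\frac{\Delta_4}{24}\E_FD_4g+\frac{\Delta_3^2\,\omega}6(\ic\tau)^3e^{-\tau^2/2}\\&\quad+O\big((\Delta^2n^{-1}+n^{-2})\ee\big).
\end{align*}
\end{prop}

\begin{proof}
We first consider Gaussian coordinates. Gaussian integration by parts gives
\[
\E_\Phi(a-\tfrac12\tr A_1)g=\tfrac{\ic\tau}2\E_\Phi\ip{\nabla a,\nabla R}g.
\]
By Lemmas \ref{lem:basic} and \ref{lem:nondeg}, the quantities $\tr A_1$, $R-a$ and $\ip{\nabla a,\nabla R}-2$ lie in $\delta\cS$. So Proposition \ref{prop:decay} yields $\frac d{d\tau}\E_\Phi g=-\tau\E_\Phi g+O(\delta\ip{\tau}^{-K})$. Solving this equation, we get
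\begin{align}\label{clt}
\E_\Phi g=e^{-\tau^2/2}+O\big(\delta|\tau|\ip{\tau}^{-K}\big).
\end{align}

Now take $i=j=3$ in \eqref{chain}. The term with $l=3$ arises from the six matchings between the two groups of derivatives, and it equals $6B_{tu}^3(\ic\tau)^3(\tilde b\tilde d)^{-3/2}g$. After summation and integration, the terms with $l\le2$ are $O(\ee/n)$. Since $\sum_{t,u}B_{tu}^3=2\omega$,
\begin{align*}
\E_sD_3D_3g=12\,\omega(\ic\tau)^3\,\E_s(\tilde b\tilde d)^{-3/2}g+O(\ee/n).
\end{align*}
In the last expectation we make three replacements. We replace $(\tilde b\tilde d)^{-3/2}$ by $1$, using Lemma \ref{lem:nondeg}. We replace $\E_sg$ by $\E_\Phi g$, using Lemma \ref{lem:replace} with $l=3$ and $n^{-1/2}\lesssim\delta$. Finally we use \eqref{clt}. Each step changes the right side by $O(|\omega|\delta\ee)$, which is $O(\ee/n)$ by \eqref{omega}. Therefore
\begin{align}\label{D33}
\E_sD_3D_3g=12\,\omega(\ic\tau)^3e^{-\tau^2/2}+O(\ee/n).
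\end{align}

Apply Lemma \ref{lem:replace} to $g$ with $l=6$, and to $D_3g$ and $D_4g$ with $l=5$. By \eqref{chain}, \eqref{double} and \eqref{D33},
\begin{align*}
\tfrac d{ds}\E_sg&=\tfrac{\Delta_3}6\E_sD_3g+\tfrac{\Delta_4}{24}\E_sD_4g+O\big((\Delta n^{-3/2}+n^{-2})\ee\big),\\
\tfrac d{ds}\E_sD_3g&=2\Delta_3\,\omega(\ic\tau)^3e^{-\tau^2/2}+O\big((\Delta n^{-1}+n^{-3/2})\ee\big),\\
\tfrac d{ds}\E_sD_4g&=O\big((\Delta n^{-1}+n^{-3/2})\ee\big).
\end{align*}
It remains to integrate in $s$ and to use $\Delta n^{-3/2}\le\Delta^2n^{-1}+n^{-2}$.
\end{proof}

To pass to distribution functions, fix an even Schwartz probability density $\lambda$ whose Fourier transform $\hat\lambda$ is supported in $[-1,1]$. Let $\lambda_n(x)=n^2\lambda(n^2x)$, let $\Lambda_n$ be the corresponding distribution function, and put $H_F(x)=\E_F\Lambda_n(x-R)$. Then $H_{F'}-H_F=\cI[\E_{F'}g-\E_Fg]$, where
\begin{align*}
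\cI[f](x)=\frac1{2\pi}\int e^{-\ic\tau x}\,\hat\lambda(\tau/n^2)\,\frac{f(\tau)}{-\ic\tau}\,d\tau.
\end{align*}
Note that $\cI[(\ic\tau)^3e^{-\tau^2/2}/6]=\psi+O(n^{-2})$. Under Assumption \ref{ass}, Fourier inversion and Proposition \ref{prop:decay} give, for $W,Y\in\cS(\eps)$,
\begin{align}\label{density}
\sup_x\big|\E W\lambda_n^{(j)}(x-R-Y/n)\big|\lesssim1,\qquad j=0,1.
\end{align}
In particular, $H_F'$ and $H_F''$ are bounded.

Suppose that two random variables satisfy $|X-X'|\lesssim n^{-7/4}$ outside an event of probability $O(n^{-2})$. The tails of $\lambda$ then imply that both $\P(X'<x)$ and $\P(X'\le x)$ lie between the two numbers
\begin{align}\label{desmooth}
\E\Lambda_n(x\pm Cn^{-7/4}-X)\pm Cn^{-2}.
\end{align}
By Lemma \ref{lem:nondeg}, this applies to $(X,X')=(R,R_0)$ under every admissible law.

\begin{proof}[Proof of Theorem \ref{thm:edge} and Corollary \ref{cor:gauss}]
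Apply Proposition \ref{prop:expand} to the pair $(\Phi,F)$. Since $D_3g$ is odd, $\E_\Phi D_3g=0$. By \eqref{chain}, $\E_\Phi D_4g=O(\ee/n)$. Hence $H_F-H_\Phi=\kappa^2\omega\psi+O(n^{-1})$. By \eqref{omega}, \eqref{density} and \eqref{desmooth}, uniformly in $y$,
\begin{align}\label{edgeR}
\P_F(R_0\le y)=\P_\Phi(R_0\le y)+\kappa^2w(\rho)\psi(y)n^{-1/2}+O(n^{-1}).
\end{align}
By \eqref{TR}, $T\le x$ is equivalent to $R_0\le y$ with $y=x(n/(n-k-1+x^2))^{1/2}$. If $|x|\le n^{1/6}$, then $|y-x|\lesssim n^{-1/2}$. Otherwise both $\psi(x)$ and $\psi(y)$ are $O(n^{-1})$. This proves the theorem.

By \eqref{clt}, $H_\Phi=\Phi+O(\delta)$. So the $\alpha$-quantile $y$ of $R_0$ under $\Phi$ satisfies $\Phi(y)=\alpha+O(\delta)$, and hence $\psi(y)=\psi(z_\alpha)+O(\delta)$. Moreover $\P_\Phi(R_0\le y)=\alpha+O(n^{-7/4})$ and $w(\rho)\delta\lesssim n^{-1/2}$. The corollary now follows from \eqref{edgeR}.
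\end{proof}

\subsection{Coverage of the grid bootstrap}

We now take $F'=\hat F$, so that the $\Delta_j$ are random. Define
\begin{align*}
Z_j=\frac1{\sqrt n}\sum_t\iota_j(\eps_t),\qquad\iota_j(y)=y^j-m_j-jm_{j-1}y-\tfrac j2m_j(y^2-1).
\end{align*}

\begin{lem}\label{lem:moments}
For $3\le j\le5$ there is $Y_j\in Z_j+n^{-1/2}\cS(\eps)$ such that $\Delta_j=n^{-1/2}Y_j+O(n^{-2})$ w.o.p. Moreover $Z_j\in\cS(\eps)$, and
\begin{align}\label{nobias}
\sup_x\big|\E Y_j\lambda_n(x-R)\big|\lesssim n^{-1/2}.
\end{align}
If $F=\Phi$, then $\E Y_3^2\lambda_n(x-R)=6H_\Phi'(x)+O(n^{-1/2})$ uniformly in $x$.
\end{lem}

\begin{proof}
Let $P_1$ be the projection onto constant vectors. The vector of centred residuals is $\eps-o$, where
\begin{align}\label{resid}
o=N_1\eps+\frac abN_2\eps,\quad N_1=P_1+(\Id-P_1)P,\quad N_2=\frac{(\Id-P_1)ML}{\sqrt v}.
\end{align}
Both matrices are flat and have diagonal entries $O(n^{-1})$. The coordinates of $o$ have average $\bar\eps=n^{-1}\sum_t\eps_t$. Replacing $b$ by $\tilde b$ changes each $o_t$ by at most $n^{-3}$ w.o.p. After this replacement, $\sqrt n\,o_t\in\cS$.

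Let $\pi$ be a fixed polynomial with $\E\pi(\eps_1)=0$. By Lemma \ref{lem:mz}, $\sum_tc_t\pi(\eps_t)\in\cS(\eps)$ whenever $|c|\lesssim1$. In particular $Z_j\in\cS(\eps)$. Also $\sum_t\pi(\eps_t)(N_i\eps)_t\in\cS(\eps)$: it is $O_*(1)$ by Lemmas \ref{lem:mz} and \ref{lem:dec}, and each of its partial derivatives is in $n^{-1/2}\cS(\eps)$. Taking $\pi(y)=y^{j-1}-m_{j-1}$ and using the binomial theorem, we find for $2\le j\le5$ that
\begin{align*}
\frac1n\sum_t(\eps_t-o_t)^j\in\frac1n\sum_t\eps_t^j-jm_{j-1}\bar\eps+\frac1n\cS(\eps).
\end{align*}
Add $n^{-3}$ to the second moment, so that its powers lie in $\cS(\eps)$, and standardise. This gives the first claim.

The signed measure $\iota_j\,dF$ has total mass zero. Taylor's formula in the $t$-th coordinate, as in Lemma \ref{lem:replace}, gives
\[
\E\iota_j(\eps_t)g=c\,\E_F\partial_tg+\bar\E^t\partial_t^2g,\qquad c=\E\eps_1\iota_j(\eps_1).
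\]
The last terms sum to $O(\ee)$ by \eqref{chain}, where $\ee=|\tau|\ip{\tau}^{-K}$. Since $\partial_tg$ is odd, $\E_\Phi\partial_tg=0$. Lemma \ref{lem:replace} for the pair $(\Phi,F)$ with $l=3$, together with \eqref{double}, then gives $\sum_t\E_F\partial_tg=O(\ee)$. Thus $\E Z_jg=O(n^{-1/2}\ee)$. Fourier inversion and \eqref{density} yield \eqref{nobias}.

If $F=\Phi$, then $\iota_3$ is the third Hermite polynomial. Gaussian integration by parts and \eqref{chain} give
\[
\E Z_3^2g=n^{-1/2}\sum_t\E\partial_t^3(Z_3g)=6\,\E g+O(n^{-1/2}\ee).
\]
The last claim follows by inversion, since $Y_3^2-Z_3^2\in n^{-1/2}\cS(\eps)$.
\end{proof}

Put $\eta=1/100$. The following result is step (C). It is proved in Section \ref{sec:high}.

\begin{prop}\label{prop:high}
There is an event $\Omega$ with $\P(\Omega^c)\lesssim n^{-2}$ on which $\hat F$ satisfies {\rm(A1)} with deterministic constants, $\Delta\le n^{\eta-1/2}$, and
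\begin{align*}
|\E_{\hat F}\,g|\lesssim n^{-3}\qquad\text{for all }n^\eta\le|\tau|\le n^2.
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Choose $x_\alpha$ with $H_F(x_\alpha)=\alpha$.

{\bf A lower bound for the density.} We claim that $H_F'(x_\alpha)\gtrsim1$. By Proposition \ref{prop:expand}, both $H_F-H_\Phi$ and $H_F'-H_\Phi'$ are $O(n^{-1/2})$. Let $X=\Lambda_n(x_\alpha-R)$, with Gaussian coordinates. By \eqref{density} and \eqref{desmooth}, $\P_\Phi(|R-x_\alpha|\le n^{-1})\lesssim n^{-1}$. So $X$ differs from an indicator by $o(1)$ in $L^1$, and $\E_\Phi|X-\E_\Phi X|=2\alpha(1-\alpha)+o(1)$. On the other hand, Lemma \ref{lem:pisier}, the Cauchy--Schwarz inequality and \eqref{density} with $W=|\nabla R|^2$ give
\begin{align*}
\E_\Phi|X-\E_\Phi X|\lesssim\E_\Phi|\nabla R|\lambda_n(x_\alpha-R)\lesssim H_\Phi'(x_\alpha)^{1/2}.
\end{align*}
The claim follows.

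{\bf The bootstrap quantile.} For $j=3,4$, let $\psi_j=\cI[n^{j/2-1}\E_FD_jg/j!]$. By \eqref{chain}, these functions and their derivatives are bounded. On $\Omega$ we have, uniformly on $\R$,
\begin{align*}
H_{\hat F}=H_F+\Xi+O(n^{-7/4}),\qquad\Xi=\frac{\Delta_3}{\sqrt n}\psi_3+\frac{\Delta_4}n\psi_4+\Delta_3^2\,\omega\psi.
\end{align*}
Indeed, for $|\tau|\le n^\eta$ we use Proposition \ref{prop:expand} with $\ee=|\tau|\ip{\tau}^8$, and its remainder contributes $O(n^{11\eta-2})$. For $n^\eta\le|\tau|\le n^2$, both characteristic functions and the three explicit terms are $O(n^{-3})$, by Propositions \ref{prop:decay} and \ref{prop:high}.

Let $\hat x$ be the $\alpha$-quantile of $R_0$ under $\hat F$. On $\Omega$ we have $|\Xi|+|\Xi'|\lesssim n^{\eta-1}$. A Taylor expansion at $x_\alpha$, the bound $H_F'(x_\alpha)\gtrsim1$ and \eqref{desmooth} under $\hat F$ give
\[
\hat x=x_\alpha-\Xi(x_\alpha)/H_F'(x_\alpha)+O(n^{-7/4}).
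\]
By Lemma \ref{lem:moments}, $\hat x=x_\alpha-Y/n+O(n^{-7/4})$ outside an event of probability $O(n^{-2})$, where
\begin{align*}
Y=\frac{\psi_3(x_\alpha)Y_3+n^{-1/2}\psi_4(x_\alpha)Y_4+\omega\psi(x_\alpha)Y_3^2}{H_F'(x_\alpha)}\in\cS(\eps).
\end{align*}

{\bf The coverage probability.} By \eqref{TR}, $T\le\hat q_\alpha(\rho)$ is equivalent to $R_0-\hat x+x_\alpha\le x_\alpha$, and likewise for strict inequalities. Apply \eqref{desmooth} with $X=R+Y/n$ and $X'=R_0-\hat x+x_\alpha$. By \eqref{density}, both probabilities equal
\begin{align}\label{cover}
\E\Lambda_n(x_\alpha-R-Y/n)+O(n^{-7/4})=\alpha-\frac1n\E Y\lambda_n(x_\alpha-R)+O(n^{-7/4}).
\end{align}
Here we used that $s\mapsto\E\Lambda_n(x_\alpha-R-sY/n)$ has second derivative $O(n^{-2})$ on $[0,1]$, again by \eqref{density}. By \eqref{nobias}, \eqref{density} and $|\omega|\lesssim n^{-1/2}$, we have $\E Y\lambda_n(x_\alpha-R)=O(n^{-1/2})$. This proves \eqref{boot:upper}.

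If $F=\Phi$, then $\psi_3=0$, and Lemma \ref{lem:moments} gives $\E Y\lambda_n(x_\alpha-R)=6\omega\psi(x_\alpha)+O(n^{-1})$. As in the proof of Corollary \ref{cor:gauss}, $\psi(x_\alpha)=\psi(z_\alpha)+O(\delta)$. Now \eqref{omega} and \eqref{cover} yield \eqref{boot:sharp}.
\end{proof}

\subsection{High frequencies under the residual distribution}\label{sec:high}

Proposition \ref{prop:decay} does not apply to the discrete law $\hat F$. It does apply once a small fraction of $\hat F$ has been replaced by $\nu$. We show that the characteristic function varies so slowly with this fraction that it can be extrapolated back to fraction zero.

\begin{proof}[Proof of Proposition \ref{prop:high}]
By Lemma \ref{lem:moments} and its proof, w.o.p.\ we have $\Delta\le n^{\eta-1/2}$, $\max_t|o_t|\le n^{-1/4}$, and the residual variance is within $n^{-1/4}$ of one. By Markov's inequality for the fourth central moment, there are constants $C_j'$ with $\P(n^{-1}\sum_t|\eps_t|^j>C_j')\le2^{-j}n^{-2}$ for all integers $j\ge1$. This gives the first two assertions.

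{\bf Good lists.} Put $m=1000$. Let $\mathcal F$ be the family of functions on $I_0^m$ of the form
\begin{align*}
\exp\Big(\ic\tau\,\pi_1\big((|\pi_2|+n^{-3})(|\pi_3|+n^{-3})\big)^{-1/2}\Big),
\end{align*}
where $|\tau|\le n^2$ and the $\pi_i$ are real polynomials of degree at most two with coefficients bounded by $n^3$. This family has a bounded number of parameters. Its members are $n^{O(1)}$-Lipschitz in the parameters and in the argument. Call a list of points in $I_0$, with empirical law $\hat\nu$, \emph{good} if
\begin{align}
\sup_y|(\hat\nu-\nu)(-\infty,y]|&\le n^{-1/2}\log n,\label{good1}\\
\sup_{f\in\mathcal F}\Big|\int f\,d(\hat\nu-\nu)^{\otimes m}\Big|&\le n^{1-m/2}.\label{good2}
\end{align}

A sample of size $n'\asymp n$ from $\nu$ is good w.o.p. For \eqref{good1} this follows from Hoeffding's inequality and a union bound over a grid. For \eqref{good2}, fix $f$ and expand the $2r$-th absolute moment of the integral as a sum over $2rm$ sample indices. A term vanishes if some index occurs exactly once, so this moment is $O(n^{-rm})$. Markov's inequality and a union bound over a net of $\mathcal F$ of polynomial size give \eqref{good2}.

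{\bf The residuals contain a good list.} By \eqref{resid}, the standardised residuals have the form
\begin{align*}
r_t=\varsigma(\eps_t-s_t),\qquad s_t=\vartheta x_{t-1}+z_t,\qquad z\in\cZ+\R(1,\dots,1).
\end{align*}
W.o.p.\ the actual parameters satisfy $\varsigma\in[1/2,2]$, $|\vartheta|\le n$, $|z|\le n$ and $|\varsigma-1|+\max_t|s_t|\lesssim n^{-1/4}$. Also $\max_t|x_t|\le n^2$ w.o.p.

First fix deterministic parameters $(\varsigma,\vartheta,z)$. Then $s_t$ is determined by $\eps_1,\dots,\eps_{t-1}$. By (A2) there are constants $c_1,p_0>0$ such that the conditional law of $r_t$ given the past dominates $p_0\nu$ whenever $|\varsigma-1|+|s_t|\le c_1$. We may therefore construct the errors sequentially, together with independent i.i.d.\ sequences $\chi_t\sim{\rm Bernoulli}(p_0)$ and $U_t\sim\nu$, so that $r_t=U_t$ whenever $\chi_t=1$ and $|\varsigma-1|+|s_t|\le c_1$. Hence w.o.p.\ either $|\varsigma-1|+\max_t|s_t|>c_1$, or $(r_t)$ contains a good sublist of $n'=\lfloor p_0n/2\rfloor$ points in $I$.

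This event depends only on $\eps$. By a union bound it holds w.o.p.\ simultaneously on a net of the parameters with mesh $n^{-A}$, for any fixed $A$. Take $A$ large, and pass from the nearest point of the net to the actual parameters. By the Lipschitz property, w.o.p.\ the standardised residuals contain $n'$ points in $I_0$ whose empirical law $\hat\nu$ satisfies \eqref{good1} and \eqref{good2} up to a factor $2$. We include this event in $\Omega$ and fix a data set in $\Omega$.

{\bf Extrapolation.} Let $n^\eta\le|\tau|\le n^2$ and $p=\max(|\tau|^{-3/2},n^{-3/4})$. For $0\le s\le mp$, put
\begin{align*}
F_s=\hat F+s(\nu-\hat\nu),\qquad\varphi(s)=\E_{F_s}g.
\end{align*}
Since $\hat F\ge(n'/n)\hat\nu$, the measure $F_s$ is a probability law that dominates $s\nu$. By \eqref{good1} and $s\log n\lesssim1$, samples from $F_s$ are admissible. As $\sqrt p\,|\tau|\ge n^{\eta/4}$, Proposition \ref{prop:decay} gives $|\varphi(jp)|\lesssim n^{-3}$ for $1\le j\le m$. The $m$-th difference of $\varphi$ with step $p$ is bounded by $p^m\sup|\varphi^{(m)}|$. Therefore
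\begin{align}\label{extrap}
|\varphi(0)|\lesssim n^{-3}+p^m\sup_{s\le mp}|\varphi^{(m)}(s)|.
\end{align}
Now $\varphi^{(m)}(s)$ is the sum, over distinct $t_1,\dots,t_m$, of the integrals of $g$ in which these coordinates carry $\nu-\hat\nu$ and the others carry $F_s$.

Suppose that $|\tau|\ge\sqrt n$, so that $p=n^{-3/4}$. The support of $F_s$ lies in $[-\sqrt n,\sqrt n]$, so $g$ belongs to $\mathcal F$ as a function of any $m$ coordinates. By \eqref{good2}, the last term in \eqref{extrap} is $\lesssim p^mn^mn^{1-m/2}=n^{1-m/4}$.

Suppose that $|\tau|\le\sqrt n$, so that $p=|\tau|^{-3/2}$. Integrate by parts once in each of the $m$ coordinates and use \eqref{good1}. This gives
\begin{align*}
|\varphi^{(m)}(s)|\lesssim\Big(\frac{\log n}{\sqrt n}\Big)^m\sum_{t_1,\dots,t_m}\E|\partial_{t_1}\cdots\partial_{t_m}g|,
\end{align*}
where in each expectation the $m$ selected coordinates are uniform on $I_0$. In the chain rule, a singleton contributes $O_*(n^{-1/2})$ and a pair contributes an entry of some $A_i$. By \eqref{Bsums} and Lemma \ref{lem:basic}, $\sum_{t,u}|(A_i)_{tu}|\lesssim n$. So the sum is $\lesssim|\tau|^mn^{m/2}$, and the last term in \eqref{extrap} is $\lesssim(|\tau|^{-1/2}\log n)^m\le n^{-5}(\log n)^m$.

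In both cases $|\E_{\hat F}\,g|=|\varphi(0)|\lesssim n^{-3}$.
\end{proof}

\appendix
\section{}\label{app}

The first lemma contains the inequalities of Marcinkiewicz--Zygmund and Rosenthal; see \cite{dlpg,rosenthal}.

\begin{lem}\label{lem:mz}
Let $r\ge2$ and let $X_t$ be independent, centred random vectors in a Euclidean space. Then $\|\sum_tX_t\|_r\le c_r\|(\sum_t|X_t|^2)^{1/2}\|_r$. In the real case,
\[
\E\Big|\sum_tX_t\Big|^r\le c_r\Big(\sum_t\E X_t^2\Big)^{r/2}+c_r\sum_t\E|X_t|^r.
\]
The constant $c_r$ depends only on $r$.
\end{lem}

The second is the decoupling inequality \cite[Theorem 3.1.1]{dlpg}.

\begin{lem}\label{lem:dec}
Let $X_1,\dots,X_n$ be independent, and let $(X^{(1)}_t),\dots,(X_t^{(j)})$ be independent copies of this sequence. For $r\ge1$ and real kernels $f_{t_1\dots t_j}$ in $L^r$,
\[
\Big\|\sum f_{t_1\dots t_j}(X_{t_1},\dots,X_{t_j})\Big\|_r\le c_j\Big\|\sum f_{t_1\dots t_j}(X^{(1)}_{t_1},\dots,X^{(j)}_{t_j})\Big\|_r,
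\]
where both sums run over distinct indices and $c_j$ depends only on $j$.
\end{lem}

The third is the Gaussian Poincar\'e inequality in $L^1$ \cite{pisier}.

\begin{lem}\label{lem:pisier}
If $\xi$ is a standard Gaussian vector in $\R^n$ and $f$ is smooth and bounded, then $\E|f(\xi)-\E f(\xi)|\le\sqrt{\pi/2}\,\E|\nabla f(\xi)|$.
\end{lem}

\end{document}
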